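\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title{Lie algebras with no nonzero Lie bialgebra structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem*{thC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\name}[1]{\textsc{#1}}
\renewcommand{\d}{\partial}
\DeclareMathOperator{\Ve}{Vec}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\CYB}{CYB}

\begin{document}

\begin{abstract}
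Lie bialgebra structures on a Lie algebra are the classical limits of the quantum deformations of its enveloping algebra. By theorems of De Smedt and Feldvoss, every non-abelian finite-dimensional Lie algebra of characteristic zero has a nonzero such structure.

We show that the existence problem for arbitrary Lie algebras has a negative solution, even for simple ones. The examples come from a classification of the Lie bialgebra structures on all infinite-dimensional Lie algebras of vector fields in one variable. On a smooth affine curve the nonzero structures correspond to exact rational differentials without zeros, and in positive genus their existence restricts the field of definition of the curve.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Lie bialgebra structure}, or \emph{cobracket}, on a Lie algebra $L$ is a linear map $\delta\colon L\to L\otimes L$ which takes skew-symmetric values, satisfies the co-Jacobi identity, and is a derivation:
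\begin{equation}\label{eq:der}
\delta([x,y])=x\cdot\delta(y)-y\cdot\delta(x).
\end{equation}
\name{Drinfeld} introduced cobrackets as the classical limits of quantum groups, see \cite{Dr}. Conversely, \name{Etingof} and \name{Kazhdan} \cite{EK} proved that in characteristic zero each of them comes from a deformation of the Hopf algebra $U(L)$. The zero map is always a cobracket. The \emph{existence problem} asks whether every Lie algebra of dimension at least two has a nonzero one, that is, whether every such Lie algebra gives rise to a quantum group.

On an abelian Lie algebra any Lie coalgebra structure will do. For non-abelian \emph{finite-dimensional} Lie algebras the answer is also positive: this was proved by \name{De Smedt} \cite{DS} in 1994 over $\mathbb R$ and $\mathbb C$, and by \name{Feldvoss} \cite{Fe} over all fields of characteristic zero. In arbitrary dimension, \name{Michaelis} \cite{Mi} constructed cobrackets from two-dimensional subalgebras. His construction covers the Kac--Moody algebras, the Virasoro algebra and the algebras of Cartan type. A two-dimensional subalgebra is not necessary, however: neither $\mathfrak{so}_3(\mathbb R)$ nor a free Lie algebra of rank two contains one, and both have nonzero cobrackets. As far as we know, the problem has remained open for \emph{infinite-dimensional} Lie algebras; see \cite{Wy} for a recent account. Our first result solves it in the negative. We write $\Ve(C)$ for the Lie algebra of algebraic vector fields on a curve $C$.

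\begin{thA} {\rm (Corollaries \ref{cor:oneplace} and \ref{cor:quant})}
Let $C$ be a smooth affine curve of positive genus with one place at infinity. Then the simple Lie algebra $\Ve(C)$ has no nonzero Lie bialgebra structure, and neither has any of its subalgebras. Every formal deformation of the bialgebra $U(\Ve(C))$ is cocommutative.
\end{thA}

To prove such a statement one has to control all derivations $L\to L\otimes L$. The closest earlier results are those of \name{Ng} and \name{Taft} \cite{NT}, who showed that every cobracket on the one-sided Witt algebra, the Witt algebra or the Virasoro algebra is triangular, and of \name{Song} and \name{Su} \cite{SS1}, who treated generalized Witt algebras. These algebras are graded by the eigenspaces of inner derivations. This tool is not available to us, since eigenvectors of inner derivations produce two-dimensional subalgebras. We use a polynomial identity instead. The argument needs no grading, finite generation or simplicity, and it applies to all infinite-dimensional Lie algebras of vector fields in one variable.

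\begin{thB} {\rm (Theorems \ref{th:inner} and \ref{th:class})}
Let $(K,\d)$ be a differential field of characteristic zero with field of constants $k$, and let $L$ be an infinite-dimensional Lie $k$-subalgebra of $K\d$.
\begin{itemize}
\item[(i)] Every derivation $L\to L\otimes L$ is inner.
\item[(ii)] The nonzero cobrackets on $L$ are exactly the maps $z\mapsto z\cdot(x\otimes y-y\otimes x)$, where $x,y\in L$ and $[x,y]=x\ne0$.
\end{itemize}
\end{thB}

For these algebras, therefore, the construction of Michaelis gives everything. Theorem A follows because the equation $[x,y]=x\neq 0$ is incompatible with the orders of $x$ and $y$ at infinity. This last argument is due to \name{Billig} and \name{Futorny} \cite[Section 5]{BF} for hyperelliptic curves, and to \name{Dubouloz}, \name{Kunyavski\u\i} and \name{Regeta} \cite[Section 3]{DKR} for curves with one place at infinity and trivial tangent sheaf.

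For an arbitrary smooth affine curve $C$, the algebras $\Ve(C)$ are known as Krichever--Novikov algebras. Here the existence problem takes an arithmetic form.

\begin{thC} {\rm (Proposition \ref{prop:du}, Theorem \ref{th:field} and Example \ref{ex:genus})}
Let $C$ be the complement of $s\geq1$ points in a smooth projective curve $\bar C$ of genus $g$.
\begin{itemize}
\item[(i)] The nonzero cobrackets on $\Ve(C)$ are in bijection with the exact rational differentials that have no zero on $C$.
\item[(ii)] If $g\ge1$ and there is such a cobracket, then $s\ge2$ and $C$ is defined over a field of transcendence degree at most $s-2$ over $\mathbb Q$. The case $s=2$ occurs in every genus.
\item[(iii)] For a very general complex curve $\bar C$ of genus $g\ge2$, the least number of points that must be removed to obtain a nonzero cobracket is $3g-1$.
\end{itemize}
\end{thC}

For $s=2$ the differentials in question come from Belyi maps, which can be listed. In genus zero this classifies the cobrackets on the Witt algebra $\Der k[z,z^{-1}]$ up to isomorphism (Theorem \ref{th:witt}). That classification is recorded as an open problem in \cite{SS2}. \name{Chang} \cite{Ch} described the two-dimensional subalgebras of the Witt algebra through the solutions of systems of algebraic equations; our list is combinatorial.

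\medskip

\noindent{\it Notation and conventions.} The ground field $k$ has characteristic zero. Whenever varieties are mentioned, $k$ is algebraically closed and the varieties are irreducible. Tensor products are algebraic and taken over $k$, except in Corollary \ref{cor:quant}. A dot denotes the adjoint action of a Lie algebra on its tensor powers, and $x\wedge y=x\otimes y-y\otimes x$. If $X$ is a smooth affine variety of positive dimension, then $\Ve(X)$ is simple and infinite-dimensional, see, e.g., \cite{BF}.

\section{Some Lie algebras with nonzero cobrackets}\label{sec:basic}

For $r=\sum a_i\otimes b_i\in L\otimes L$, let $\delta_r$ be the inner derivation $z\mapsto z\cdot r$, and put
\begin{equation}\label{eq:cyb}
\CYB(r)=\sum_{i,j}\bigl([a_i,a_j]\otimes b_i\otimes b_j+a_i\otimes[b_i,a_j]\otimes b_j+a_i\otimes a_j\otimes[b_i,b_j]\bigr).
\end{equation}
Suppose that $r$ is skew-symmetric. Then $\CYB(r)$ is an alternating tensor, and $\delta_r$ is a cobracket if and only if $\CYB(r)$ is $L$-invariant. This is a formal computation, valid in any dimension, see \cite[Section 2.1]{CP}. If $\CYB(r)=0$, the cobracket $\delta_r$ is called \emph{triangular}.

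\begin{proposition}[\cite{Mi}]\label{prop:mich}
If $x,y$ span a two-dimensional subalgebra $\mathfrak s$ of $L$, then $\delta_{x\wedge y}$ is a triangular cobracket. It is nonzero if $\mathfrak s$ is not an ideal.
\end{proposition}

\begin{proof}
The tensor $\CYB(x\wedge y)$ lies in $\Lambda^3\mathfrak s=0$. The image of $z\cdot(x\wedge y)$ in $(L/\mathfrak s)\otimes L$ is that of $[z,x]\otimes y-[z,y]\otimes x$, which vanishes only if $[z,\mathfrak s]\subset\mathfrak s$.
\end{proof}

It follows that, among the algebras $\Ve(X)$, only those of curves of positive genus can lack nonzero cobrackets.

\begin{corollary}
Let $X$ be a smooth affine variety which is either a rational curve or of dimension at least two. Then $\Ve(X)$ has a nonzero cobracket.
\end{corollary}

\begin{proof}
Since $\Ve(X)$ has no two-dimensional ideal, it suffices to find a two-dimensional subalgebra. A rational curve is open in $\mathbb A^1$, and we take the span of $\d_z$ and $z\d_z$. If $\dim X\ge2$, choose a non-constant $h\in\mathcal O(X)$. The $\mathcal O(X)$-module $\Ve(X)$ has rank at least two, so it contains some $\xi\ne0$ with $\xi(h)=0$. Then $\xi$ and $h\xi$ are linearly independent and commute.
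\end{proof}

We shall also need the following standard fact. The \emph{support} of $r\in L\otimes L$ is the smallest subspace $\mathfrak s$ such that $r\in\mathfrak s\otimes\mathfrak s$.

\begin{lemma}\label{lem:support}
If $r$ is skew-symmetric and $\CYB(r)=0$, then the support $\mathfrak s$ of $r$ is a subalgebra of finite even dimension.
\end{lemma}

\begin{proof}
The tensor $r$ is a non-degenerate skew form on $\mathfrak s^*$. So $\dim\mathfrak s$ is even, and $r=\sum a_i\otimes b_i$ for two bases $(a_i)$, $(b_i)$ of $\mathfrak s$. Reducing the first factor of \eqref{eq:cyb} modulo $\mathfrak s$ gives $[a_i,a_j]\in\mathfrak s$ for all $i,j$.
\end{proof}

\section{Vector fields in one variable}\label{sec:one}

Throughout this section, $(K,\d)$ is a differential field with field of constants $k$, and $L$ is an \emph{infinite-dimensional} Lie subalgebra of $K\d$. We write $f'=\d f$ and identify $K\d$ with $K$, so that
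\[
[f,g]=fg'-f'g .
\]
Replacing $\d$ by a nonzero element of $L$ changes neither $K\d$ nor the constants. We may thus assume that $1\in L$. Then $f'=[1,f]\in L$ for every $f\in L$.

Two elementary facts of differential algebra will be used, see \cite{Ka}. First, elements of $K$ that are linearly independent over $k$ have a nonzero Wronskian. Second, if an ideal of a commutative $\mathbb Q$-algebra is stable under a derivation, then so is its radical.

\subsection{Preliminaries}

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}
\item The centralizer in $K$ of an element $w\ne0$ is $kw$. In particular, $[L,w]$ is infinite-dimensional.
\item For $n\ge2$, the only $L$-invariant element of $K^{\otimes n}$ is zero.
\item If $r\in K\otimes K$ and $L\cdot r\subset L\otimes L$, then $r\in L\otimes L$.
\item Every finite-dimensional Lie subalgebra of $K$ has dimension at most three.
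\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $[w,f]=w^2(f/w)'$.

(2) Let $m=\sum a_i\otimes m_i$ be invariant, where $a_i\in K$ and $m_i\in K^{\otimes(n-1)}$. For a linear form $\varphi$ on $K^{\otimes(n-1)}$, put $w=\sum\varphi(m_i)a_i$. For $z\in L$, the element $[z,w]=-\sum\varphi(z\cdot m_i)a_i$ lies in the span of the $a_i$. So $w=0$ by (1). As $\varphi$ is arbitrary, $m=0$.

(3) Write $r=\sum a_i\otimes b_i$. Let $\varphi$ be a linear form on $K$ vanishing on $L$, and put $w=\sum\varphi(b_i)a_i$. Since $\mathrm{id}\otimes\varphi$ kills $z\cdot r$ for $z\in L$, we again find that $[z,w]$ lies in the span of the $a_i$, and $w=0$. Hence $r\in K\otimes L$. By symmetry $r\in L\otimes K$ as well.

(4) This is classical, and we recall the proof. Let $\mathfrak s$ be a subalgebra of dimension $n\ge2$. The Taylor map $f\mapsto\sum_j f^{(j)}t^j/j!$ is a ring homomorphism $K\to K[[t]]$ which turns $\d$ into $d/dt$. Hence the $K$-span of the image of $\mathfrak s$ is a Lie $K$-subalgebra of $K[[t]]\,d/dt$. The Wronskian of a basis of $\mathfrak s$ is nonzero, so this span maps isomorphically onto $K[[t]]/(t^n)$. The orders of its nonzero elements are therefore exactly $0,\dots,n-1$. The bracket of elements of orders $n-2$ and $n-1$ has order $2n-4$, whence $2n-4\le n-1$.
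\end{proof}

An element of $K$ algebraic over $k$ is a constant. So $k$ is algebraically closed in $K$, and $R=K\otimes K$ is a domain. Let $F$ be its field of fractions. For $f\in K$, put $f_1=f\otimes1$ and $f_2=1\otimes f$. The commuting derivations $\d_1=\d\otimes\mathrm{id}$ and $\d_2=\mathrm{id}\otimes\d$ extend to $F$. The formulas
\[
\rho_i(f)=f_i\d_i-f_i'\qquad(i=1,2)
\]
define two commuting representations of the Lie algebra $K$ on $F$. Their sum $\rho=\rho_1+\rho_2$ extends the adjoint action on $K\otimes K$.

Consider the $F$-vector space $\mathrm{Hom}_k(L,F)$, on which differential operators on $F$ act by composition. It contains the maps
\[
J_i^n\colon f\mapsto f_i^{(n)}\qquad(i=1,2,\ n\ge0).
\]
Let $E_i$ be the $F$-span of $J_i^0,J_i^1,\dots$, and put $E=E_1+E_2$. The space $E$ is stable under $\d_1$ and $\d_2$.

\begin{lemma}\label{lem:jets}
The maps $J_i^n$, for $i=1,2$ and $n\geq 0$, are linearly independent over $F$.
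\end{lemma}

\begin{proof}
For fixed $i$, evaluating $J_i^0,\dots,J_i^N$ on $N+1$ linearly independent elements of $L$ gives an invertible Wronskian matrix. It remains to see that $E_1\cap E_2=0$. The operator $\d_1$ raises the order of a nonzero $\psi\in E_1$ by exactly one, so $\psi,\d_1\psi,\d_1^2\psi,\dots$ are linearly independent over $F$. On the other hand, $\d_1(aJ_2^n)=(\d_1a)J_2^n$ for $a\in F$. So for $\psi\in E_2$ the same sequence spans a finite-dimensional $F$-space.
\end{proof}

\subsection{Derivations with values in the tensor square}

We first show that a derivation is a differential operator. We then find a potential for it in $F$, and finally check that the potential has no denominator.

\begin{lemma}\label{lem:local}
Every derivation $\delta\colon L\to F$ belongs to $E$.
\end{lemma}

\begin{proof}
Let $\St$ be the standard polynomial of degree four:
\[
\St(A^1,\dots,A^4)=\sum_{\sigma\in S_4}\sgn(\sigma)A^{\sigma(1)}\cdots A^{\sigma(4)}={\sum}'\sgn(ijlm)\,[A^i,A^j]\,[A^l,A^m].
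\]
Here the superscripts are indices, and $\sum'$ runs over the six permutations $ijlm$ of $1234$ with $i<j$ and $l<m$. For $a^1,\dots,a^4\in K$, we have the well-known identity
\begin{equation}\label{eq:st}
\St(\ad a^1,\dots,\ad a^4)=0\quad\text{in }K[\d].
\end{equation}
Indeed, each coefficient of this operator is an alternating multilinear differential polynomial in $a^1,\dots,a^4$ whose monomials contain at most four differentiations. A nonzero alternating one requires at least $0+1+2+3=6$.

For $a,b,c,d,f\in L$, repeated use of \eqref{eq:der} gives
\begin{align*}
\delta([a,[b,[c,[d,f]]]])={}&\rho(a)\rho(b)\rho(c)\rho(d)\,\delta(f)-\rho(a)\rho(b)\rho(c)\rho(f)\,\delta(d)\\
&-\rho(a)\rho(b)\rho([d,f])\,\delta(c)-\rho(a)\rho([c,[d,f]])\,\delta(b)\\
&-\rho([b,[c,[d,f]]])\,\delta(a).
\end{align*}
As functions of $f$, the last four terms belong to $E$. Alternating over $a,b,c,d$ and using \eqref{eq:st}, we obtain
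\begin{equation}\label{eq:S}
S\circ\delta\in E,\quad\text{where }S=\St(\rho(a^1),\dots,\rho(a^4)),
\end{equation}
for all $a^1,\dots,a^4\in L$. It is therefore enough to show that the identity operator is a linear combination of the operators $S$, with coefficients in $F$ acting on the left.

Substitute $\rho=\rho_1+\rho_2$ in the second expression for $\St$. The terms involving only $\rho_1$, or only $\rho_2$, cancel by \eqref{eq:st}. Exchanging the pairs $ij$ and $lm$ is an even permutation, so
\begin{equation}\label{eq:cross}
S=2{\sum}'\sgn(ijlm)\,\rho_1([a^i,a^j])\,\rho_2([a^l,a^m]).
\end{equation}
Moreover,
\begin{equation}\label{eq:rhobr}
\rho_i([a,b])=(a_ib_i'-a_i'b_i)\d_i-(a_ib_i''-a_i''b_i).
\end{equation}
For $a\in L$, put $v(a)=(a_1,a_1',a_1'',a_2,a_2',a_2'')\in F^6$. Since $\d_1$ kills $1\otimes K$, the products in \eqref{eq:cross} are expanded as if all symbols commuted. Thus \eqref{eq:cross} and \eqref{eq:rhobr} define an $F$-multilinear map
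\[
\Phi\colon(F^6)^4\to F\oplus F\d_1\oplus F\d_2\oplus F\d_1\d_2
\]
such that $S=\Phi(v(a^1),\dots,v(a^4))$. By Lemma \ref{lem:jets}, $v(L)$ spans $F^6$. Hence every value of $\Phi$ is an $F$-linear combination of the operators $S$.

Evaluate $\Phi$ at the first, third, fourth and sixth standard basis vectors of $F^6$. Only the term $ijlm=1234$ contributes, and both of its factors equal $-1$. The value is $2$, which proves the lemma.
\end{proof}

\begin{lemma}\label{lem:potential}
For every derivation $\delta\colon L\to F$ there is $r\in F$ such that $\delta(f)=\rho(f)r$ for all $f\in L$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:local}, we can write $\delta(f)=\sum_m \alpha_mf_1^{(m)}+\sum_n \beta_nf_2^{(n)}$, where the sums are finite and $\alpha_m,\beta_n\in F$. Both sides of
\[
\delta([f,g])=\rho(f)\delta(g)-\rho(g)\delta(f)
\]
are then $F$-linear combinations of the bilinear maps $(f,g)\mapsto f_i^{(m)}g_j^{(n)}$. These maps are linearly independent by Lemma \ref{lem:jets}. The left-hand side has no term with $(i,j)=(1,2)$. Collecting such terms on the right-hand side, we get
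\[
\sum_n\bigl(f_1\,\d_1\beta_n-f_1'\beta_n\bigr)g_2^{(n)}=\sum_m\bigl(g_2\,\d_2\alpha_m-g_2'\alpha_m\bigr)f_1^{(m)} .
\]
The coefficients of $f_1^{(m)}g_2'$ and $f_1'g_2^{(n)}$ show that $\alpha_m=\beta_n=0$ for $m,n\ge2$. Those of $f_1'g_2'$, $f_1g_2'$ and $f_1'g_2$ give
\[
\alpha_1=\beta_1,\qquad \alpha_0=-\d_1\beta_1,\qquad \beta_0=-\d_2\alpha_1 .
\]
With $r=-\alpha_1$, this says that $\delta(f)=f_1\d_1r+f_2\d_2r-(f_1'+f_2')r=\rho(f)r$.
\end{proof}

When $K$ is the function field of a curve, the next proof amounts to showing that $r$ can only have a pole along the diagonal, and then comparing leading terms there.

\begin{lemma}\label{lem:nopole}
If $r\in F$ and $\rho(L)r\subset R$, then $r\in R$.
\end{lemma}

\begin{proof}
We first note that a nonzero $\d_1$-stable ideal of $R$ equals $R$. Indeed, choose in it a nonzero element $\sum_{i=1}^n a^i\otimes b^i$ with $n$ minimal. Multiplying by a unit, we may assume that $a^1=1$. The image of this element under $\d_1$ is shorter, hence zero. As the $b^i$ are linearly independent, all $a^i$ are constants. So the element lies in $1\otimes K$ and is a unit.

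Let $\bar r$ be the class of $r$ in the $R$-module $F/R$, on which $\d_1$ and $\d_2$ act. Suppose that $\bar r\ne0$. Let $\mathfrak a\ne0$ be its annihilator in $R$, and let $\mathfrak b$ be the radical of $\mathfrak a$. For $u\in L$, put $t_u=u_1-u_2$. The operator $\rho(u)-u_2\rho(1)$ kills $\bar r$, that is,
\begin{equation}\label{eq:ode}
t_u\,\d_1\bar r=(u_1'+u_2')\,\bar r .
\end{equation}

We claim that $t_u\in\mathfrak b$ for all $u\in L$. If $c\bar r=0$, then applying $t_u\d_1$ and using \eqref{eq:ode} gives $(t_u\d_1c)\bar r=0$. So $\mathfrak a$, and with it $\mathfrak b$, is stable under the derivation $t_u\d_1$. Consider the nonzero ideal $\mathfrak c=\{c\in R\mid t_uc\in\mathfrak b\}$. For $c\in\mathfrak c$, we have
\[
t_u^2\,\d_1c=t_u\d_1(t_uc)-u_1'\,t_uc\in\mathfrak b .
\]
Since $\mathfrak b$ is radical, $t_u\d_1c\in\mathfrak b$. Thus $\mathfrak c$ is $\d_1$-stable, so it contains $1$, and the claim follows.

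Now fix a non-constant $u\in L$. Let $m\ge1$ be minimal with $t_u^m\bar r=0$, and put $w=t_u^{m-1}\bar r\ne0$. Applying $\d_1$ to $t_u^m\bar r=0$ and using \eqref{eq:ode}, we find
\[
0=(mu_1'+u_1'+u_2')\,w=\bigl((m+2)u_1'-t_{u'}\bigr)w .
\]
Here $(m+2)u_1'$ is a unit of $R$. Since $u'\in L$, the claim shows that $t_{u'}$ is nilpotent modulo $\mathfrak a$. Hence $(m+2)u_1'-t_{u'}$ is a unit modulo $\mathfrak a$. As $\mathfrak aw=0$, we get $w=0$, a contradiction.
\end{proof}

\begin{theorem}\label{th:inner}
Every derivation $\delta\colon L\to L\otimes L$ equals $\delta_r$ for a unique $r\in L\otimes L$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:potential} provides $r\in F$ with $\delta(f)=\rho(f)r$. It lies in $K\otimes K$ by Lemma \ref{lem:nopole}, and then in $L\otimes L$ by Lemma \ref{lem:basic}(3). It is unique by Lemma \ref{lem:basic}(2).
\end{proof}

\subsection{Classification of cobrackets}

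Suppose that $x\in L$ is nonzero and that $[x,y]=x$ for some $y\in L$. By Lemma \ref{lem:basic}(1), $y$ is unique modulo $kx$. So the tensor $x\wedge y$ depends only on $x$.

\begin{theorem}\label{th:class}
The map $x\mapsto\delta_{x\wedge y}$ is a bijection from the set of nonzero $x\in L$ with $x\in[x,L]$ onto the set of nonzero cobrackets on $L$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:mich}, $\delta_{x\wedge y}$ is a cobracket. By the uniqueness in Theorem \ref{th:inner}, it is nonzero and determines $x\wedge y$. It therefore determines $[x,y]=x$.

Conversely, let $\delta\ne0$ be a cobracket, and write $\delta=\delta_r$ with $r\in L\otimes L$. The values of $\delta$ are skew-symmetric, so the symmetric part of $r$ is invariant, hence zero by Lemma \ref{lem:basic}(2). Then $\CYB(r)$ is invariant, and it vanishes for the same reason. By Lemmas \ref{lem:support} and \ref{lem:basic}(4), the support $\mathfrak s$ of $r$ is a two-dimensional subalgebra. Write $r=a\wedge b$. The element $x=[a,b]\in\mathfrak s$ is nonzero by Lemma \ref{lem:basic}(1), so $r=x\wedge y$ for some $y\in\mathfrak s$. Applying the bracket to $x\wedge y=a\wedge b$ gives $[x,y]=x$.
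\end{proof}

\section{Cobrackets on vector fields on affine curves}\label{sec:curves}

\subsection{One place at infinity}

For a nonzero element $x=f\,d/dt$ of $k((t))\,d/dt$, let $\ord x$ be the order of the Laurent series $f$. Comparison of leading terms shows that
\begin{equation}\label{eq:ord}
\ord[x,y]=\ord x+\ord y-1\qquad\text{whenever }\ord x\ne\ord y .
\end{equation}

\begin{theorem}\label{th:none}
Let $L$ be a Lie subalgebra of $k((t))\,d/dt$ which contains no element of order $1$. Then the only cobracket on $L$ is zero.
\end{theorem}

\begin{proof}
If $\dim L\le1$, then $\Lambda^2L=0$. So let $\dim L\ge2$. The set of integers $D=\{\ord x-1\mid 0\ne x\in L\}$ has at least two elements and does not contain $0$. By \eqref{eq:ord}, it contains the sum of any two distinct elements of it. Hence $D$ has at least three elements, two of which have the same sign, and so $D$ is infinite. Thus $L$ is infinite-dimensional, and Theorem \ref{th:class} applies with $K=k((t))$.

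It remains to exclude a relation $[x,y]=x\ne0$ in $L$, which we do as in \cite[Section 3]{DKR}. Subtracting a scalar multiple of $x$ from $y$, we may assume that $\ord x\ne\ord y$. Then \eqref{eq:ord} gives $\ord y=1$, contrary to the hypothesis.
\end{proof}

\begin{corollary}\label{cor:oneplace}
Let $C=\bar C\setminus\{p\}$, where $\bar C$ is a smooth projective curve of genus $g\ge1$. Then no subalgebra of $\Ve(C)$ has a nonzero cobracket.
\end{corollary}

\begin{proof}
Expansion in a local parameter $t$ at $p$ embeds $\Ve(C)$ in $k((t))\,d/dt$. An element of order $1$ would be a nonzero regular vector field on $\bar C$ with a zero. This is impossible, since the tangent bundle of $\bar C$ has degree $2-2g\le0$.
\end{proof}

\begin{example}
Let $A=k[x,y]/(y^2-x^3-1)$ and $\tau=2y\,\d_x+3x^2\d_y$. The bracket $[f,g]=f\tau(g)-g\tau(f)$ makes $A$ into the Lie algebra of vector fields on a once-punctured elliptic curve. A nonzero cobracket stays nonzero under extension of scalars. So this is a simple Lie algebra without nonzero cobrackets over every field of characteristic zero.
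\end{example}

\begin{example}
Theorem \ref{th:none} also applies to every subalgebra of $t^2k[[t]]\,d/dt$. In particular, the positive part of the Witt algebra, with basis $e_1,e_2,\dots$ and brackets $[e_m,e_n]=(n-m)e_{m+n}$, is a two-generated positively graded Lie algebra without nonzero cobrackets.
\end{example}

A \emph{formal deformation} of the bialgebra $U(L)$ is a topologically free $k[[h]]$-bialgebra $H$, with respect to the $h$-adically completed tensor product, such that $H/hH=U(L)$. Both the product and the coproduct are allowed to vary.

\begin{corollary}\label{cor:quant}
If $L$ is as in Theorem \ref{th:none} or Corollary \ref{cor:oneplace}, then every formal deformation of $U(L)$ is cocommutative.
\end{corollary}

\begin{proof}
We apply Drinfeld's classical limit \cite{Dr} at the first order where cocommutativity fails. Suppose that $\Delta\ne\Delta^{\mathrm{op}}$, and let $h^m$, $m\geq1$, be the highest power of $h$ dividing $\Delta-\Delta^{\mathrm{op}}$. Then $h^{-m}(\Delta-\Delta^{\mathrm{op}})$ reduces modulo $h$ to a nonzero map $\delta\colon U(L)\to U(L)\otimes U(L)$ with skew-symmetric values. Since $\Delta$ and $\Delta^{\mathrm{op}}$ are algebra homomorphisms,
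\begin{equation}\label{eq:leib}
\delta(ab)=\delta(a)\Delta(b)+\Delta(a)\delta(b).
\end{equation}
By coassociativity, $\Delta-\Delta^{\mathrm{op}}$ satisfies the co-Jacobi and co-Leibniz identities, and hence so does $\delta$. The latter identity reads $(\Delta\otimes\mathrm{id})\delta=(\mathrm{id}\otimes\delta)\Delta+\sigma_{23}(\delta\otimes\mathrm{id})\Delta$, where $\sigma_{23}$ exchanges the last two factors. For $x\in L$ it says that the first tensor factor of $\delta(x)$ is primitive. Thus $\delta(x)\in L\otimes U(L)$, and $\delta(x)\in L\otimes L$ by skew-symmetry. So $\delta|_L$ is a cobracket, and must be zero. Then $\delta=0$ by \eqref{eq:leib}, a contradiction.
\end{proof}

\subsection{Several places at infinity}

Let $C$ be the complement of $s\ge1$ points $p_1,\dots,p_s$ in a smooth projective curve $\bar C$ of genus $g$. For a non-constant $u\in k(C)$, let $\d_u$ be the derivation of $k(C)$ with $\d_u(u)=1$.

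\begin{proposition}\label{prop:du}
The map $du\mapsto\delta_{\d_u\wedge u\d_u}$ is a bijection from the set of nonzero exact rational differentials with no zero on $C$ onto the set of nonzero cobrackets on $\Ve(C)$. Poles of $du$ on $C$ are allowed.
\end{proposition}

\begin{proof}
We apply Theorem \ref{th:class} with $K=k(C)$. For $x\ne0$ and $y=ux$, we have $[x,y]=x(u)x$. So $[x,y]=x$ if and only if $x=\d_u$. The field $\d_u$ and the form $du$ determine each other and have opposite divisors. Hence $\d_u$ is regular on $C$ if and only if $du$ has no zero there. In that case $u\d_u$ is regular too, since $\d_u$ vanishes to order $m+1$ at a pole of $u$ of order $m$.
\end{proof}

For such a function $u$, every ramification point of $u\colon\bar C\to\mathbb P^1$ lying in $C$ is a pole. Therefore
\begin{equation}\label{eq:branch}
\text{the branch points of $u$ are among }\infty,u(p_1),\dots,u(p_s).
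\end{equation}

\begin{theorem}\label{th:field}
Let $g\ge1$.
\begin{enumerate}
\item If $\Ve(C)$ has a nonzero cobracket, then $s\ge2$, and $(\bar C,p_1,\dots,p_s)$ is defined over a subfield of $k$ of transcendence degree at most $s-2$ over $\mathbb Q$.
\item If $g\ge2$, one can remove at most $3g-1$ points from $\bar C$ so that the Lie algebra of vector fields on the complement has a nonzero cobracket.
\item If $g\ge2$ and $\bar C$ cannot be defined over a field of transcendence degree less than $3g-3$, then fewer than $3g-1$ points do not suffice.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $u$ be as in Proposition \ref{prop:du}. A cover of $\mathbb P^1$ with at most two branch points has genus zero. By \eqref{eq:branch}, there are thus at least two distinct finite values among the $u(p_i)$. After an affine change of $u$, two of them are $0$ and $1$. Let $k_0\subset k$ be the algebraic closure of the field generated by the finite values $u(p_i)$. Its transcendence degree is at most $s-2$.

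In characteristic zero, the finite \'etale covers of a smooth curve do not change under an extension of algebraically closed ground fields \cite[Expos\'e XIII]{SGA}. So the cover $u$ is defined over $k_0$. The points $p_i$ lie over $k_0$-points of $\mathbb P^1$, so they are defined over $k_0$ as well.

(2) The curve $\bar C$ has a Weierstrass point, hence a non-constant function $u$ with a single pole, of order $m\le g$. Counted with multiplicities, $du$ has $2g-2+(m+1)\le3g-1$ zeros. It suffices to remove them.

(3) By (1), we must have $s-2\ge3g-3$.
\end{proof}

The moduli space of curves of genus $g\geq2$ is defined over $\mathbb Q$ and has dimension $3g-3$. So the hypothesis of (3) holds for a very general complex curve.

\subsection{Two places at infinity and the Witt algebra}

Let $C=\bar C\setminus\{p,q\}$. We call a function $u\in k(C)$ \emph{normalized} if $du$ has no zero on $C$, $u(p)=0$ and $u(q)=1$. For $g\ge1$, the proof of Theorem \ref{th:field}(1) shows that the nonzero cobrackets on $\Ve(C)$, up to scalars, correspond to the normalized functions.

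\begin{definition}
A \emph{pair of cycles} is a finite set $\Omega=A\cup B$ with $A\cap B\ne\emptyset$, together with cyclic orders on $A$ and on $B$. We let $\sigma_0$ be the permutation of $\Omega$ which sends each element of $A$ to its successor and fixes the other elements, and define $\sigma_1$ in the same way from $B$. We denote by $\tau_0,\tau_1$ the successor maps of the two cyclic orders induced on $A\cap B$.
\end{definition}

We fix an embedding into $\mathbb C$ of the algebraic closure of $\mathbb Q$ in $k$, so that Riemann's existence theorem applies to covers of $\mathbb P^1_k$ unramified outside $0,1,\infty$.

\begin{proposition}\label{prop:cycles}
The isomorphism classes of quadruples $(\bar C,p,q,u)$ with $u$ normalized are in bijection with those of pairs of cycles. The genus of $\bar C$ is given by $2g=|A\cap B|-c$, where $c$ is the number of orbits of $\tau_0\tau_1$.
\end{proposition}

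\begin{proof}
Connected covers of $\mathbb P^1$ unramified outside $0,1,\infty$ correspond to pairs of permutations $\sigma_0,\sigma_1$ generating a transitive group on a finite set $\Omega$, see \cite[Chapter 1]{LZ}. Here $\Omega$ is the fibre over $1/2$, and $\sigma_0,\sigma_1$ are the monodromies along the circles of radius $1/2$ around $0$ and $1$. The points over $0,1,\infty$ correspond to the orbits of $\sigma_0,\sigma_1,\sigma_0\sigma_1$, and the ramification indices are the lengths of the orbits.

The points $p,q$ mark an orbit $A$ of $\sigma_0$ and an orbit $B$ of $\sigma_1$. The function $u$ is normalized exactly when all other orbits of $\sigma_0$ and $\sigma_1$ are fixed points. Transitivity then means that $\Omega=A\cup B$ and $A\cap B\ne\emptyset$. This gives the bijection.

If $\sigma_0\sigma_1$ has $c'$ orbits, the Riemann--Hurwitz formula reads
\[
2g-2=-2|\Omega|+(|A|-1)+(|B|-1)+(|\Omega|-c')=|A\cap B|-c'-2 .
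\]
An element of $A\setminus B$ is not fixed by $\sigma_0\sigma_1$. Removing it from $A$ just removes it from its cycle of $\sigma_0\sigma_1$, which leaves $c'$ unchanged. The same holds for an element of $B\setminus A$ and the conjugate permutation $\sigma_1\sigma_0$. After removing all these elements we find $c'=c$.
\end{proof}

\begin{example}\label{ex:genus}
Take $A=B=\mathbb Z/(2g+1)$, with the same cyclic order on both. Then $c=1$ and the genus is $g$. The curve $\bar C$ is the smooth projective model of $y^{2g+1}=u(1-u)$, and $p,q$ are the two zeros of $y$. Thus $\Ve(\bar C\setminus\{p,q\})$ has a nonzero cobracket, while for $g\ge1$ neither $\Ve(\bar C\setminus\{p\})$ nor $\Ve(\bar C\setminus\{q\})$ has one. Inserting new elements into $A$ gives normalized functions of arbitrarily large degree on curves of the same genus.
\end{example}

Genus zero means that $\tau_1=\tau_0^{-1}$. In this case write $A\cap B=\{v_i\mid i\in\mathbb Z/n\}$ with $\tau_0(v_i)=v_{i+1}$. Let $a_i,b_i$ be the least positive integers such that $\sigma_0^{a_i}(v_i)=v_{i+1}$ and $\sigma_1^{b_i}(v_{i+1})=v_i$. These integers can be prescribed freely, and they determine the pair of cycles. So pairs of cycles of genus zero are the same as \emph{necklaces}, that is, non-empty finite sequences
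\[
\nu=\bigl((a_1,b_1),\dots,(a_n,b_n)\bigr)
\]
of pairs of positive integers, taken up to rotation. Each necklace gives a normalized function $u_\nu$ on $(\mathbb P^1,0,\infty)$, unique up to rescaling the coordinate $z$. Let $\nu^*$ be the necklace obtained from $\nu$ by reversing the sequence and exchanging the entries of each pair.

Let $W=\Der k[z,z^{-1}]$ be the Witt algebra, with basis $e_m=z^{m+1}\d_z$, $m\in\mathbb Z$.

\begin{theorem}\label{th:witt}
Every nonzero cobracket on $W$ is isomorphic to one of the following:
\begin{enumerate}
\item $\delta_{e_0\wedge e_m}$, where $m\ge1$;
\item the cobracket $\delta_{\nu,\lambda}$ attached to $\lambda\,du_\nu$, where $\nu$ is a necklace and $\lambda\in k^*$.
\end{enumerate}
The only isomorphisms between distinct members of this list are $\delta_{\nu,\lambda}\cong\delta_{\nu^*,-\lambda}$.
\end{theorem}

\begin{proof}
Recall that the automorphisms of $W$ are induced by the substitutions $z\mapsto cz^{\pm1}$. Indeed, looking at highest and lowest terms shows that $ke_0$ is the set of $\ad$-locally finite elements. As the spectrum of $\ad e_0$ is $\mathbb Z$, an automorphism sends $e_0$ to $\pm e_0$. After composing with $z\mapsto z^{-1}$ if necessary, it sends $e_m$ to $c_me_m$, and the relations $c_mc_n=c_{m+n}$ for $m\ne n$ give $c_m=c_1^m$. By Proposition \ref{prop:du}, we therefore have to classify the differentials $du$ with no zero outside $\{0,\infty\}$ up to these substitutions.

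Suppose that $u(0)$ and $u(\infty)$ are finite and distinct, and put $\lambda=u(\infty)-u(0)$. Then $(u-u(0))/\lambda$ is normalized. So $du$ is determined up to $z\mapsto cz$ by a unique pair $(\nu,\lambda)$. The substitution $z\mapsto z^{-1}$ replaces $\lambda$ by $-\lambda$ and $u_\nu(z)$ by $1-u_\nu(z^{-1})$. This exchanges $\sigma_0$ and $\sigma_1$, and so replaces $\nu$ by $\nu^*$.

Otherwise, $u$ has at most one finite branch point by \eqref{eq:branch}. Then $u=c+w^m$ for a constant $c$, a coordinate $w$ on $\mathbb P^1$ and some $m\ge1$. If $m=1$, then $u(0)\ne u(\infty)$, so one of these values is infinite. If $m\ge2$, the zero of $w$ is a zero of $du$, so it is one of the points $0,\infty$. It is the only point where $u=c$, so the other of these points must be the pole of $w$. In both cases $du$ is a nonzero multiple of $d(z^{\pm m})$. For fixed $m=\deg u$ these differentials form a single orbit. It contains $-z^{-m-1}dz$ multiplied by $m^2$, which corresponds to $m^{-3}\,e_0\wedge e_m$, and hence also the differential corresponding to $e_0\wedge e_m$.
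\end{proof}

The cobrackets in (1) are those found by \name{Taft} \cite{Ta}. In (2), the necklace consisting of a single pair $(a,b)$ corresponds to the multiples of $z^{a-1}(z-1)^{-a-b}dz$.

\section{Concluding remarks}

All the examples given by Theorem \ref{th:none} satisfy the identity \eqref{eq:st}, and our proof depends on it. This leaves the following question.

\begin{question}
Is there a Lie algebra of characteristic zero which satisfies no polynomial identity and has no nonzero cobracket?
\end{question}

The assumption on the characteristic cannot be dropped from Theorem A. In characteristic $p>2$, the curve $v^p-v=u^2$ has genus $(p-1)/2$ and one place at infinity. It is \'etale over the $u$-line, so $\d_u\wedge u\d_u$ defines a nonzero cobracket on its vector fields.

\begin{question}
Does every Lie algebra of dimension at least two over an algebraically closed field of positive characteristic have a nonzero cobracket?
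\end{question}

Finally, Proposition \ref{prop:cycles} lists the cobrackets on all twice-punctured curves of positive genus at once, but does not tell which of them live on a given curve.

\begin{question}
Let $C$ be a smooth affine curve over $\bar{\mathbb Q}$, of positive genus and with two places at infinity. Can one decide whether $\Ve(C)$ has a nonzero cobracket?
\end{question}

\end{document}
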